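\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\g}{{\rm g}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Op}{Op}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Pointwise bounds on quasimodes in dimension two]
{Pointwise bounds on quasimodes in dimension two: optimal regularity and general symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that weak quasimodes of a semiclassical Schr\"odinger operator in dimension two are $O(h^{-1/2})$ when the metric is Lipschitz, the magnetic field is bounded, and the potential is $C^{1,1}$. Smith and Zworski proved this for smooth coefficients and no magnetic field. Our hypotheses are sharp, and we find the optimal bound for rougher metrics and potentials. For a general smooth real symbol $p$, we show that the $h^{-1/2}$ bound holds if and only if $\partial_\xi^2p$ is definite wherever $p$ and $\partial_\xi p$ both vanish.
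\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a Riemannian metric on $\R^2$, $A$ a real, locally bounded vector potential, and $V$ a real function. For $0<h\le1$ consider the operator
\begin{equation}\label{P}
P=\bar\g^{-\frac12}\,\Pi_i\,\bar\g^{\frac12}\g^{ij}\,\Pi_j+V,\qquad \Pi_j=hD_j-A_j,\qquad \bar\g=\det(\g_{ij}),
\end{equation}
acting in the weak sense on $H^1$ functions. Here $D=-i\partial$ and repeated indices are summed. We write $B_r=\{|x|<r\}$, and always assume that
\begin{equation}\label{bdd}
\Lambda^{-1}I\le(\g^{ij})\le\Lambda I,\qquad |V|\le\Lambda .
\end{equation}

\begin{theorem}\label{T1}
Suppose that the distributions $\nabla\g$, $\curl A$, $\nabla V$ and $\nabla^2V$ are bounded by $\Lambda$ on $B_2$. Then for $u\in H^1(B_2)$,
\begin{equation}\label{main}
\|u\|_{L^\infty(B_1)}\le Ch^{-\frac12}\bigl(\|u\|_{L^2(B_2)}+h^{-1}\|Pu\|_{L^2(B_2)}\bigr),
\end{equation}
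where $C$ depends only on $\Lambda$.
\end{theorem}

Functions with $\|u\|_{L^2}\le1$ and $\|Pu\|_{L^2}\le h$ are known as weak quasimodes. They include spectral clusters of width $h$, and the ground state of the harmonic oscillator saturates \eqref{main}. For smooth $\g$, $V$ and $A=0$, Theorem \ref{T1} is due to Smith and Zworski \cite{SZ}, with a constant depending on many derivatives of the coefficients. Their result removed a logarithm from a bound of Koch, Tataru and Zworski \cite{KTZ}.

Two earlier results allow rough coefficients. Smith \cite{Sm} treated Lipschitz metrics with $A=0$ and $V=-1$, where there are no turning points. Koch and Tataru \cite{KT} treated the Euclidean metric and $C^2$ potentials of harmonic oscillator type, for which $\nabla V\neq0$ at the turning points. For general potentials with bounded Hessian, the spectral projector bounds of \cite[\S2]{KT} exclude the $L^\infty$ end-point in dimension two. Theorem \ref{T1} supplies it: if $|\curl A|+|\nabla^2V|\le1$ on $\R^2$, with no bound on $V$, then
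\begin{equation}\label{global}
\|u\|_{L^\infty(\R^2)}\le C\bigl(\|u\|_{L^2}+\|((D-A)^2+V-E)u\|_{L^2}\bigr)
\end{equation}
for all $E\in\R$, with an absolute constant $C$. See \cite{Go} for a related bound on eigenfunctions of generalized Landau operators.

For rougher coefficients, put
\begin{align*}
\omega_\g(t)&=\sup_{|y|\le t}\,\max_{i,j}\|\g^{ij}(\cdot+y)-\g^{ij}\|_{L^\infty},\\
\omega_V(t)&=\sup_{|y|\le t}\|V(\cdot+y)+V(\cdot-y)-2V\|_{L^\infty}.
\end{align*}

\begin{theorem}\label{T2}
Suppose that $h\le\eps\le1$ and that
\[
\omega_\g(h)+h\|\curl A\|_{L^\infty}+\omega_V(h\eps^{-\frac12})\le\Lambda\eps .
\]
Then for $u\in H^1(B_2)$, with $C$ depending only on $\Lambda$,
\[
\|u\|_{L^\infty(B_1)}\le Ch^{-1}\eps^{\frac12}\bigl(\|u\|_{L^2(B_2)}+\eps^{-1}\|Pu\|_{L^2(B_2)}\bigr).
\]
\end{theorem}

For instance, if $\g\in C^\sigma$, $V\in C^s$ with $0<\sigma\le1$, $0<s\le2$, and the field is bounded, then weak quasimodes satisfy
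\[
\|u\|_{L^\infty(B_1)}\le C\bigl(h^{-1+\frac\sigma2}+h^{-\frac2{2+s}}\bigr).
\]
When $A=0$ and $V=-1$, the sharp exponent $-1+\frac\sigma2$ was found by Koch, Smith and Tataru \cite{KST}. We show in \S\ref{S4} that Theorem \ref{T2} is optimal for arbitrary moduli of continuity. In particular \eqref{main} fails for every modulus weaker than $\omega_\g(t)=O(t)$ or $\omega_V(t)=O(t^2)$. It also fails for a magnetic field lying in all $L^q$, $q<\infty$.

Now let $p(x,\xi)$ be a general real symbol, and put
\[
Z=\{(x,\xi)\in\R^4:\ p=0,\ \partial_\xi p=0\}.
\]
If $p$ is smooth and $\partial^2_\xi p$ is nondegenerate on $Z$, then weak quasimodes localized in phase space are $O((\log(1/h)/h)^{1/2})$, by \cite[Theorem 6]{KTZ}. The logarithm occurs for certain indefinite quadratic symbols \cite{KTZ,SZ}, and was removed in \cite{SZ} for $|\xi|_\g^2+V$. We determine exactly when it can be removed. Let $\cL$ be the space of symbols, Lipschitz in $x$, with
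\[
|\partial_x^\beta\partial_\xi^\alpha a(x,\xi)|\le C_{\alpha N}\langle\xi\rangle^{-N}\quad\text{for $|\beta|\le1$ and all $\alpha,N$.}
\]
The decay in $\xi$ is a convenience, as we work in a compact part of phase space. Near a point where $\partial_\xi p=0$ and $\partial_\xi^2p$ is definite, $p(x,\cdot)$ has a unique critical point $\xi(x)$, which is Lipschitz in $x$. We call $p(x,\xi(x))$ the \emph{critical value}.

\begin{theorem}\label{T3}
Let $p\in\cL$ be real valued, and let $\chi\in C_c^\infty(\R^4)$.

{\rm(a)} Suppose that near each point of $Z\cap\supp\chi$ the matrix $\partial_\xi^2p$ is definite and the critical value is $C^{1,1}$. Then for $u\in L^2(\R^2)$,
\begin{equation}\label{symb}
\|\chi(x,hD)u\|_{L^\infty}\le Ch^{-\frac12}\bigl(\|u\|_{L^2}+h^{-1}\|p(x,hD)u\|_{L^2}\bigr).
\end{equation}

{\rm(b)} Suppose that $p\in C_c^\infty(\R^4)$, and that $\partial_\xi^2p$ is not definite at some point of $Z$ near which $\chi=1$. Then for all small $h$ there is a weak quasimode $u$ of $p(x,hD)$ with
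\[
\|\chi(x,hD)u\|_{L^\infty}\ge c\,\bigl(\log(1/h)/h\bigr)^{\frac12}.
\]
\end{theorem}

The condition on the critical value is automatic when $p\in C^{1,1}$. Thus for smooth $p$, \eqref{symb} holds for all $\chi$ if and only if $\partial_\xi^2p$ is definite on $Z$. Part (b) applies to $\xi_1\xi_2+x_1^2+x_2^2$, which the construction in \cite[\S3]{SZ} did not reach. When the Hessian is degenerate the growth can be faster, and we do not determine its rate.

The proof of Theorem \ref{T1} keeps the rescaling scheme of \cite{SZ}, but replaces the results of \cite{KTZ} used there by two Morawetz estimates. One of them bounds the mass near a turning point. The role of such a bound goes back to \cite{KT}, where the Morawetz method is mentioned as an alternative to the argument given. For sup-norm bounds deduced from small-scale mass estimates, see also \cite{CT}. For Theorem \ref{T3}(a) we bound the mass in phase space instead, by an almost monotonicity formula.

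\section{Proof of Theorems \ref{T1} and \ref{T2}}

In this section implicit constants depend only on $\Lambda$. We use two standard estimates, which require only \eqref{bdd}. Pairing $Pu$ with $\phi^2u$, for a cutoff $\phi$, gives for fixed $r<r'$
\begin{equation}\label{cacc}
\|\Pi u\|_{L^2(B_r)}\lesssim\|u\|_{L^2(B_{r'})}+\|Pu\|_{L^2(B_{r'})}.
\end{equation}
Pairing it with $\phi u(|u|^2+\kappa^2)^{-1/2}$, $\phi\ge0$, and letting $\kappa\to0$, gives Kato's inequality $-h^2\Delta_\g|u|\le\Lambda|u|+|Pu|$. After a dilation by $h$, local boundedness of subsolutions \cite[Theorem 8.17]{GT} yields
\begin{equation}\label{moser}
\|u\|_{L^\infty(B_{h/4})}\lesssim h^{-1}\bigl(\|u\|_{L^2(B_{h/2})}+\|Pu\|_{L^2(B_{h/2})}\bigr).
\end{equation}
We also use the scaling
\begin{equation}\label{scale}
\begin{gathered}
\tilde u(y)=\ell u(\ell y),\qquad \tilde\g(y)=\g(\ell y),\qquad \tilde A(y)=\tau^{-1}A(\ell y),\\
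\tilde V(y)=\tau^{-2}V(\ell y),\qquad \tilde h=h/(\ell\tau).
\end{gathered}
\end{equation}
It preserves the $L^2$ norm of $u$, multiplies that of $Pu$ by $\tau^{-2}$, and multiplies $\curl A$ by $\ell/\tau$. When $\tau=1/\ell$ it leaves $h$ unchanged.

Assume the hypotheses of Theorem \ref{T1}. On $B_2$, $A$ differs from the rotated gradient of $\Delta^{-1}(1_{B_2}\curl A)$ by a gradient. After a gauge transformation we therefore have $A\in W^{1,4}_{\rm loc}$, and then $u\in H^2_{\rm loc}$ by elliptic regularity. This justifies the integrations by parts below. Omitting the factors $\bar\g^{\pm1/2}$ in \eqref{P} changes $Pu$ by $O(h|\Pi u|)$, which is harmless by \eqref{cacc}, and \eqref{cacc} and \eqref{moser} remain valid.

By an affine change of variables and a fixed scaling with $\tau=1/\ell$, it thus suffices to bound $u(0)$ when, on $B_1$ and with a new $\Lambda$,
\begin{equation}\label{loc}
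\begin{gathered}
P=\Pi_i\g^{ij}\Pi_j+V,\qquad \g^{ij}(0)=\delta^{ij},\qquad |V(0)|\le1,\\
|\nabla\g|+|\curl A|+|\nabla V|\le\Lambda,\qquad \|u\|_{L^2(B_1)}\le1,\qquad\|Pu\|_{L^2(B_1)}\le h ,
\end{gathered}
\end{equation}
and we may arrange $|\nabla V(0)|\le1$. Theorem \ref{T1} is then a consequence of the following

\begin{proposition}\label{P21}
If \eqref{loc} holds, $|\nabla V(0)|\le1$ and $|\nabla^2V|\le\Lambda$, then $|u(0)|\lesssim h^{-1/2}$.
\end{proposition}

We begin with two identities. Put $|\Pi u|_\g^2=\g^{ij}\Pi_ju\,\overline{\Pi_iu}$ and $\cE=|\Pi u|_\g^2+V|u|^2$. For real $f\in C_c^\infty(B_1)$,
\[
\int f\cE=\Re\langle Pu,fu\rangle+\frac{h^2}2\int\partial_j(\g^{ij}\partial_if)\,|u|^2,
\]
and hence
\begin{equation}\label{I1}
\Bigl|\int f\cE\Bigr|\lesssim h\|f\|_{L^\infty}+h^2\int\bigl(|\nabla f|+|\nabla^2f|\bigr)|u|^2 .
\end{equation}
Next let $X\in C_c^\infty(B_1;\R^2)$, and integrate by parts in $\frac2h\Im\langle Pu,X^k\Pi_ku\rangle$. Using $[\Pi_1,\Pi_2]=ih\curl A$ and $\Im(w\,\overline{\Pi_kw})=\frac h2\partial_k|w|^2$, we obtain
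\begin{multline}\label{I2}
\Bigl|\int 2\g^{ij}\partial_iX^k\Re(\Pi_ju\,\overline{\Pi_ku})-(X\cdot\nabla V)|u|^2-(\dv X)\cE\Bigr|\\
\lesssim\int|X|\,|\Pi u|\bigl(h^{-1}|Pu|+|\Pi u|+|u|\bigr).
\end{multline}

Fix $\phi\in C_c^\infty(B_1)$ with $0\le\phi\le1$ and $\phi=1$ on $B_{1/2}$. The weights below are bounded with all their derivatives outside $B_{1/2}$. By \eqref{cacc}, terms in which $\phi$ is differentiated therefore contribute $O(1)$. In the next two proofs $K\ge2$ is a large constant, and implicit constants are independent of $K$ until it is fixed.

\begin{lemma}\label{L22}
If \eqref{loc} holds and $\max(h,|V(0)|)=1$, then $|u(0)|\lesssim h^{-1/2}$.
\end{lemma}

\begin{proof}
By \eqref{moser} we may assume that $\mu=Kh\le1$, so that $|V(0)|=1$. Put
\[
\rho=(\mu^2+|x|^2)^{\frac12},\qquad M=\int_{B_1}\mu^2\rho^{-3}|u|^2 .
\]
If $|\partial^\alpha f|\lesssim\rho^{-1-|\alpha|}$ for $|\alpha|\le2$, then \eqref{I1} gives $|\int f\cE|\lesssim1+K^{-2}M$.

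Apply \eqref{I2} with $X=\phi\nabla\rho$. We have $|X|\le1$, $|\g-I|\,|\nabla X|\lesssim1$ and $\nabla^2\rho\ge\mu^2\rho^{-3}I$, and the preceding bound applies to $f=\dv X$. Thus
\[
\int\phi\,\mu^2\rho^{-3}|\Pi u|^2\lesssim1+K^{-2}M .
\]
Now take $f=\phi\,\mu^2\rho^{-3}$. Since $f\,|V-V(0)|\lesssim1$ and $|V(0)|=1$,
\[
M\lesssim1+\Bigl|\int f\cE\Bigr|+\int f|\Pi u|^2\lesssim1+K^{-2}M .
\]
Fixing $K$ large gives $M\lesssim1$. Hence $\|u\|^2_{L^2(B_h)}\lesssim h$, and \eqref{moser} applies.
\end{proof}

\begin{lemma}\label{L23}
Suppose that \eqref{loc} holds, $|\nabla V(0)|=1$ and $|\nabla^2V|\le\Lambda$. Let $\delta=\max(|V(0)|,h^{2/3})$. Then $\|u\|^2_{L^2(B_\delta)}\lesssim\delta^{1/2}$.
\end{lemma}

\begin{proof}
We may assume that $\nabla V(0)=-e_1$ and that $\mu=K\delta\le1$. Put
\[
\rho=\mu+(\mu^2+|x|^2)^{\frac12},\qquad M=\int_{B_1}\mu\rho^{-\frac32}|u|^2 .
\]
Then $|\nabla\rho|\le1$, $h^2\le K^{-3}\mu^3$, $|V|\lesssim\rho$, and
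\begin{equation}\label{pos}
\rho+V\ge\mu-\delta-C|x|^2\ge\tfrac12\mu-C\rho^2 .
\end{equation}
From \eqref{I1} with $f=\phi\rho^{-1}$ we get
\begin{equation}\label{weighted}
\int\phi\rho^{-1}|\Pi u|^2\lesssim1 .
\end{equation}
Also, if $|\partial^\alpha f|\lesssim\rho^{-\frac32-|\alpha|}$ for $|\alpha|\le2$, then \eqref{I1} gives
\begin{equation}\label{lag}
\Bigl|\int f\cE\Bigr|\lesssim h\mu^{-\frac32}+h^2\int_{B_1}\rho^{-\frac72}|u|^2\lesssim1+K^{-3}M .
\end{equation}

Apply \eqref{I2} with $X=\phi\rho^{-1/2}e_1$. Its right side is $O(1)$ by \eqref{weighted}, and \eqref{lag} applies to $\dv X$. Since $V\in C^{1,1}$, we have $-X\cdot\nabla V=\phi\rho^{-1/2}+O(1)$. Since $|\nabla\rho|\le1$ and $\g=I+O(\rho)$, the first integrand in \eqref{I2} is at least
\[
-\phi\rho^{-\frac32}|\Pi u|_\g^2-C\bigl(\phi\rho^{-\frac12}+|\nabla\phi|\bigr)|\Pi u|^2 .
\]
It follows that
\[
\int\phi\rho^{-\frac32}\bigl(\rho|u|^2-|\Pi u|_\g^2\bigr)\le C(1+K^{-3}M).
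\]
Adding \eqref{lag} with $f=\phi\rho^{-3/2}$ gives the same bound for $\int\phi\rho^{-3/2}(\rho+V)|u|^2$. By \eqref{pos}, $M\lesssim1+K^{-3}M$. Fixing $K$ large gives $M\lesssim1$, and $\mu\rho^{-3/2}\gtrsim\delta^{-1/2}$ on $B_\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P21}]
Apply \eqref{scale} with
\[
\ell=\tau=\max\bigl(h^{\frac12},|V(0)|^{\frac12},|\nabla V(0)|\bigr)\le1 .
\]
This preserves the hypotheses, up to a constant factor in $\Lambda$. It preserves the conclusion too, since $\ell^{-1}\tilde h^{-1/2}=h^{-1/2}$. We are left with two cases.

\medskip\noindent{\bf Case 1:} $\max(h,|V(0)|)=1$. This is Lemma \ref{L22}.

\medskip\noindent{\bf Case 2:} $|\nabla V(0)|=1$. Apply \eqref{scale} with $\ell=\delta$ and $\tau=\delta^{1/2}$, for $\delta$ as in Lemma \ref{L23}. The new coefficients satisfy \eqref{loc}, with $\tilde h=h\delta^{-3/2}$ and $\max(\tilde h,|\tilde V(0)|)=1$. Moreover
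\[
\|\tilde u\|_{L^2(B_1)}\lesssim\delta^{\frac14},\qquad\|\tilde P\tilde u\|_{L^2(B_1)}\le\delta^{\frac12}\tilde h .
\]
Lemma \ref{L22} gives $|u(0)|=\delta^{-1}|\tilde u(0)|\lesssim\delta^{-3/4}\tilde h^{-1/2}=h^{-1/2}$.
\end{proof}

To obtain \eqref{global} at the origin, replace $V$ by $V-E$. Then apply Theorem \ref{T1} after the scaling \eqref{scale}, with $h=1$ and $\ell=\tau=\max(1,|V(0)|^{1/2},|\nabla V(0)|)$.

\begin{proof}[Proof of Theorem \ref{T2}]
Centering at a point of $B_1$ and applying \eqref{scale} with $\ell=h/\eps$, $\tau=1$, reduces matters to $\eps=h$. We must show that $\|u\|_{L^\infty(B_{h/4})}\lesssim h^{-1/2}$ when $\|u\|_{L^2(B_1)}\le1$ and $\|Pu\|_{L^2(B_1)}\le h$.

Mollify $\g^{ij}$ at scale $h$ and $V$ at scale $h^{1/2}$, with an even nonnegative kernel. The resulting coefficients satisfy \eqref{bdd} and
\[
|\g_1^{ij}-\g^{ij}|+|V_1-V|\lesssim h,\qquad|\nabla\g_1|+|\nabla^2V_1|\lesssim1 ,
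\]
and so also $|\nabla V_1|\lesssim1$. Let $P_1$ be the operator with coefficients $\g_1,A,V_1$. Comparing the forms of $P$ and $P_1$ and using \eqref{cacc}, we see that $\bar\g_1^{1/2}P_1u$ is a functional of norm $O(h)$ on $H^1_0(B_{3/4})$, normed by $\|w\|_{L^2}+\|\Pi w\|_{L^2}$. By the Lax--Milgram lemma there is $w\in H_0^1(B_{3/4})$ with
\[
(P_1+\Lambda+1)w=P_1u,\qquad\|w\|_{L^2}\lesssim h .
\]
Then $P_1(u-w)=(\Lambda+1)w$ on $B_{3/4}$. Theorem \ref{T1}, which by scaling and covering holds for any two concentric discs, gives $\|u-w\|_{L^\infty(B_{1/2})}\lesssim h^{-1/2}$. Hence $\|u\|_{L^2(B_{h/2})}\lesssim h^{1/2}$, and \eqref{moser} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T3}(a)}

We write $z=(x,\xi)$, $\Op(a)=a(x,hD)$, $P=\Op(p)$, and $\|\cdot\|$ for the $L^2$ norm. Errors $O(h)$ are measured in $L^2$ or in operator norm. All estimates are uniform for symbols in bounded sets. For $a\in\cL$,
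\[
\Op(a)u(x)=\int k_a(x,w)u(x-hw)\,dw,\qquad|k_a|+|\partial_xk_a|\le C_N\langle w\rangle^{-N}.
\]
Thus $\Op(a)$ is bounded, and this uses no regularity in $x$. Since $k_b(x-hw,w')-k_b(x,w')=O(h|w|\langle w'\rangle^{-N})$, we also have for $a,b\in\cL$
\begin{equation}\label{calc}
\Op(a)\Op(b)=\Op(ab)+O(h),\qquad\Op(a)^*=\Op(\bar a)+O(h).
\end{equation}
The same holds in dimension one, and the first formula remains true if $b=b(x)$ is bounded and Lipschitz. For smooth symbols we use the standard calculus \cite[Chapter 4]{Zw}.

Away from $Z$ we use the energy argument of \cite[\S3]{KTZ}, which extends to Lipschitz symbols.

\begin{lemma}\label{L31}
Let $q\in\cL$ be real and $\psi\in C_c^\infty(\R^2)$. Suppose that $\|w\|\le1$ and $\|\Op(q)w\|\le h$.

{\rm(i)} If $|q(0,\xi)|\ge c$ on $\supp\psi$, then $|\psi(hD)w(0)|\lesssim1$.

{\rm(ii)} If $|q(0,\xi)|+|\partial_\xi q(0,\xi)|\ge c$ on $\supp\psi$, then $|\psi(hD)w(0)|\lesssim h^{-1/2}$.
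\end{lemma}

\begin{proof}
By a partition of unity we may assume that $\supp\psi$ is small. Let $\phi(x)$ have small support and equal $1$ near $0$, and put $v=\psi(hD)(\phi w)$. By the decay of the kernel of $\psi(hD)$, it suffices to bound $v(0)$.

If $q$ is bounded away from $0$ on the support of $\phi\psi$, then \eqref{calc} gives $v=\Op(\phi\psi/q)\Op(q)w+O(h)=O(h)$. Bernstein's inequality then gives $|v(0)|\lesssim1$. This proves (i).

In the remaining case of (ii) we may assume, by the implicit function theorem, that $\xi_1-a(x,\xi_2)=e\,q$ on the support of $\phi\psi$. Here $e\in\cL$, and $a$ is real and satisfies the estimates of $\cL$ in the variables $(x,\xi_2)$. By \eqref{calc},
\[
f:=(hD_1-a(x,hD_2))v=\Op(e\phi\psi)\Op(q)w+O(h)=O(h).
\]
Let $m(x_1)=\|v(x_1,\cdot)\|^2$. Since $a(x,hD_2)$ is symmetric modulo $O(h)$ for each $x_1$, we have $|m'|\lesssim m+h^{-2}\|f(x_1,\cdot)\|^2$. Thus $m(0)\le\int|m'|\lesssim1$, and Bernstein's inequality in $x_2$ gives $|v(0)|\lesssim h^{-1/2}$.
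\end{proof}

Near $Z$ we will prove the following local result.

\begin{proposition}\label{P32}
Let $p\in\cL$ be real, with $\partial_\xi p(0)=0$. Suppose that for some $F\in\R^2$,
\begin{equation}\label{hyp}
|\partial_xp(z)-F|\le C|z|\ \text{ a.e.},\qquad\xi\cdot\partial_\xi p(0,\xi)\ge c|\xi|^2\ \text{ for }|\xi|\le R .
\end{equation}
If $\psi\in C_c^\infty(B_R)$, $\|u\|\le1$ and $\|Pu\|\le h$, then $|\psi(hD)u(0)|\lesssim h^{-1/2}$.
\end{proposition}

To deduce Theorem \ref{T3}(a), note that $\chi(x,hD)u(x')=\psi(hD)u(x')$ with $\psi=\chi(x',\cdot)$. By a partition of unity and Lemma \ref{L31}, we may assume that $\chi$ is supported close to a point of $Z$. Changing the sign of $p$ if needed, we may assume that $\partial_\xi^2p>0$ there. If $V$ is the critical value, Taylor's formula gives locally
\[
p(x,\xi)=V(x)+G^{ij}(x,\xi)(\xi-\xi(x))_i(\xi-\xi(x))_j
\]
with $G^{ij}$ Lipschitz. Translate $(x',\xi(x'))$ to the origin, which does not affect $|\psi(hD)u(x')|$. Then \eqref{hyp} holds with $F=\nabla V(x')$, uniformly in $x'$. Indeed, the formula gives the first bound for small $z$, and it is trivial for other $z$.

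We turn to the proof of Proposition \ref{P32}. Write $p=E+F\cdot x+r$ with $E=p(0)$, and note that $|E|+|F|\lesssim1$. For $h^{1/2}\le\lambda\lesssim1$ put
\[
r_\lambda(z)=\lambda^{-2}r(\lambda z),\qquad h_\lambda=h/\lambda^2,\qquad\Op_\lambda(b)=\Op\bigl(b(\cdot/\lambda)\bigr).
\]
A dilation conjugates $\Op_\lambda(b)$ to $b(x,h_\lambda D)$. Since $r(0)=0$ and $|\nabla r|\lesssim|z|$, we have uniformly in $\lambda$
\begin{equation}\label{rl}
|\partial_x^\beta\partial_\xi^\alpha r_\lambda(z)|\lesssim\langle z\rangle^{\max(2-|\alpha|-|\beta|,\,0)},\qquad|\beta|\le1 .
\end{equation}

\begin{lemma}\label{L33}
For $b\in\cS(\R^4)$ and $h^{1/2}\le\lambda\lesssim1$,
\begin{equation}\label{comm}
P\Op_\lambda(b)u=ih\lambda^{-1}\Op_\lambda(F\cdot\partial_\xi b)u+O(h).
\end{equation}
\end{lemma}

\begin{proof}
The first term on the right is exactly $[F\cdot x,\Op_\lambda(b)]u$. It therefore suffices to show that $[\Op(r),\Op_\lambda(b)]=O(h)$.

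Let $\hat b$ denote the Fourier transform in $x$. The left symbol of the product $r_\lambda(x,h_\lambda D)\,b(x,h_\lambda D)$ is $r_\lambda b+h_\lambda c$, where
\[
c(x,\xi)=\frac1{(2\pi)^2}\int_0^1\!\!\int e^{ix\cdot\eta}\,\eta\cdot(\partial_\xi r_\lambda)(x,\xi+th_\lambda\eta)\,\hat b(\eta,\xi)\,d\eta\,dt .
\]
By \eqref{rl} and one integration by parts in $\eta$, $c$ is Schwartz in $\xi$ uniformly in $x$. Hence
\begin{equation}\label{left}
\Op(r)\Op_\lambda(b)=\lambda^2\Op_\lambda(r_\lambda b)+O(h).
\end{equation}
Next, $\Op_\lambda(b)^*=\Op_\lambda(b^*)$ with $b^*=\bar b+O_{\cS}(h_\lambda)$, and $\Op(r)^*-\Op(r)=P^*-P=O(h)$. So \eqref{left} gives
\[
\bigl(\Op_\lambda(b)\Op(r)\bigr)^*=\lambda^2\Op_\lambda(r_\lambda\bar b)+O(h).
\]
The symbols $r_\lambda\bar b$ are bounded in $\cL$. Taking adjoints and using \eqref{calc} with parameter $h_\lambda$ shows that \eqref{left} also holds with the factors reversed.
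\end{proof}

A trajectory driven by the force $-F$ spends time at most about
\[
T_\lambda=\min(1,\lambda/|F|)
\]
in the ball $|z|\le\lambda$. The next lemma gives the corresponding bound on the mass of $u$. Put
\[
\hbar_\lambda=h_\lambda/T_\lambda,\qquad\lambda_0=\max\bigl(h^{\frac12},(h|F|)^{\frac13}\bigr),
\]
so that $\hbar_{\lambda_0}=1$ and $\hbar_{2\lambda}\le\frac14\hbar_\lambda$. In particular $h_\lambda\le T_\lambda$ for $\lambda\ge\lambda_0$.

\begin{lemma}\label{L34}
For $b\in C_c^\infty(\R^4)$ and $\lambda\ge\lambda_0$, we have $\|\Op_\lambda(b)u\|\lesssim T_\lambda^{1/2}$.
\end{lemma}

\begin{proof}
We may assume that $\lambda\le|F|$ and, after a rotation, that $F=|F|e_1$. Write $z'=(x,\xi_2)$. Choose real cutoffs $\theta(\xi_1)$ and $\zeta(z')$, equal to $1$ on the unit ball and supported in the open ball of radius $2$, such that $(1-\zeta^2)^{1/2}$ is real and smooth. Put
\[
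a=\theta(\xi_1)\zeta(z'),\qquad N(\lambda)=\|\Op_\lambda(a)u\|,\qquad\Phi(\lambda)=|F|N(\lambda)^2/\lambda .
\]
For any $b\in C_c^\infty$ we have $\|\Op_\lambda(b)u\|\lesssim N(C\lambda)+h_\lambda$. It thus suffices to prove that $\Phi(\lambda)\lesssim1$.

We have $a(z)^2-\frac12a(z/2)^2=\partial_{\xi_1}b-d^2$, with the compactly supported symbols
\begin{align*}
b&=\zeta(z')^2\int_{-\infty}^{\xi_1}\bigl(\theta(s)^2-\tfrac12\theta(s/2)^2\bigr)\,ds,\\
d&=2^{-\frac12}\,\theta(\xi_1/2)\,\zeta(z'/2)\,\bigl(1-\zeta(z')^2\bigr)^{\frac12}.
\end{align*}
Quantizing this identity and dropping the term $-\|\Op_\lambda(d)u\|^2$ gives
\begin{equation}\label{tele}
N(\lambda)^2-\tfrac12N(2\lambda)^2\le|\langle\Op_\lambda(\partial_{\xi_1}b)u,u\rangle|+Ch_\lambda .
\end{equation}

Let $\tilde a=a(\cdot/4)$, which equals $1$ near $\supp b$. Put $u_1=\Op_\lambda(b)u$ and $u_2=\Op_\lambda(\tilde a)u$. Then $\|u_1\|+\|u_2\|\lesssim N(4\lambda)+h_\lambda$. Since $P^*-P=O(h)$,
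\[
\langle Pu_1,u_2\rangle-\langle u_1,Pu_2\rangle=O(hN(4\lambda)).
\]
We insert \eqref{comm} on the left, and use
\begin{gather*}
\Op_\lambda(\tilde a)^*\Op_\lambda(\partial_{\xi_1}b)=\Op_\lambda(\partial_{\xi_1}b)+O(h_\lambda),\\
\Op_\lambda(\partial_{\xi_1}\tilde a)^*\Op_\lambda(b)=O(h_\lambda).
\end{gather*}
As $\hbar_\lambda=|F|h_\lambda/\lambda$, the result is
\[
\lambda^{-1}|F|\,|\langle\Op_\lambda(\partial_{\xi_1}b)u,u\rangle|\lesssim N(4\lambda)+\hbar_\lambda .
\]
Together with \eqref{tele}, this gives the almost monotonicity formula
\[
\Phi(\lambda)\le\Phi(2\lambda)+C\bigl(N(4\lambda)+\hbar_\lambda\bigr),\qquad\lambda_0\le\lambda\le|F| .
\]
Since $\Phi(\lambda)\lesssim1$ for $\lambda\ge|F|$, iteration yields
\begin{equation}\label{iter}
\Phi(\lambda)\lesssim1+\sum_{j\ge0,\ 2^j\lambda\le|F|}N(2^{j+2}\lambda).
\end{equation}
The trivial bound $N\lesssim1$ now gives $\Phi(\lambda)\lesssim1+\log(|F|/\lambda)$. Hence $N(\mu)\lesssim(\mu/|F|)^{1/4}$ for all $\mu\ge\lambda_0$. With this improvement the sum in \eqref{iter} is bounded.
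\end{proof}

\begin{proof}[Proof of Proposition \ref{P32}]
Let $\lambda_*=\max(\lambda_0,K|E|^{1/2})$, where $K\ge1$ and $K^{-2}\le c/16$. Decompose
\[
\psi(\xi)=\sum_\lambda\beta_\lambda(\xi/\lambda),\qquad\lambda=\lambda_*,\,2\lambda_*,\,4\lambda_*,\dots,\quad\lambda\lesssim1 .
\]
Here the $\beta_\lambda$ are bounded in $C_c^\infty$ and supported in $\{|\eta|\le2,\ |\lambda\eta|\le R\}$, and they vanish for $|\eta|<\frac12$ when $\lambda>\lambda_*$.

Fix $\lambda$, and write $T=T_\lambda$, $\hbar=\hbar_\lambda$. Let $\phi\in C_c^\infty(B_3)$ equal $1$ on $B_2$, and put $v=\phi(hD/\lambda)\phi(x/\lambda)u$. Then $v=\Op_\lambda(b)u$ with $b=\phi(x)\phi(\xi)+O_{\cS}(h_\lambda)$. Lemmas \ref{L33} and \ref{L34} give
\[
\|v\|\lesssim T^{\frac12},\qquad\|Pv\|\lesssim hT^{-\frac12}.
\]
By the Cauchy--Schwarz inequality and the decay of the kernel,
\[
|\beta_\lambda(hD/\lambda)(u-v)(0)|\lesssim(\lambda/h)\,h_\lambda\le h^{-\frac12}\hbar^{\frac12}.
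\]

Now put $w(y)=T^{1/2}\lambda\,v(T\lambda y)$ and
\[
q(y,\eta)=\phi(y)\phi(\eta/2)\bigl(\lambda^{-2}E+\lambda^{-1}TF\cdot y+r_\lambda(Ty,\eta)\bigr).
\]
The last factor is $\lambda^{-2}p(T\lambda y,\lambda\eta)$. By \eqref{rl} and the bounds $|E|\le\lambda^2$, $T|F|\le\lambda$, the symbols $q$ are bounded in $\cL$. As $\phi(\hbar D/2)w=w$, we have
\begin{gather*}
\|w\|\lesssim1,\qquad\|q(y,\hbar D)w\|\lesssim\hbar,\\
\beta_\lambda(hD/\lambda)v(0)=h^{-\frac12}\hbar^{\frac12}\,\beta_\lambda(\hbar D)w(0).
\end{gather*}
On $\supp\beta_\lambda$, \eqref{hyp} gives $q(0,\eta)\ge\frac c2|\eta|^2-K^{-2}$ and $|\partial_\eta q(0,\eta)|\ge c|\eta|$.

\medskip\noindent{\bf Case 1:} $\lambda>\lambda_*$. Then $q(0,\eta)\ge c/16$ on $\supp\beta_\lambda$. By Lemma \ref{L31}(i) this term is $O(h^{-1/2}\hbar_\lambda^{1/2})$, and these bounds sum to $O(h^{-1/2})$.

\medskip\noindent{\bf Case 2:} $\lambda=\lambda_*=\lambda_0$. Then $\hbar=1$, and Bernstein's inequality gives the bound $O(h^{-1/2})$.

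\medskip\noindent{\bf Case 3:} $\lambda=\lambda_*=K|E|^{1/2}$. Then $|q(0,0)|=K^{-2}$, so $|q(0,\eta)|+|\partial_\eta q(0,\eta)|\gtrsim1$ on $\supp\beta_\lambda$. Lemma \ref{L31}(ii) gives the bound $O(h^{-1/2})$.
\end{proof}

\section{Counter-examples for rough coefficients}\label{S4}

The following examples attain the bound of Theorem \ref{T2}, with coefficients independent of $h$. For H\"older metrics, examples of type (ii) were given in \cite{KST}, and ours also uses an exponentially localized radial wave.

\begin{proposition}
Let $\omega>0$ be nondecreasing on $(0,\infty)$, with $\omega(0+)=0$. In each case below there are coefficients with the stated properties, $h_k\to0$, and $u_k\in C_c^\infty(B_1)$ such that, for $h=h_k$,
\[
\|u_k\|_{L^2}\lesssim1,\quad\|Pu_k\|_{L^2}\le h_k,\quad\|u_k\|_{L^\infty}\ge h_k^{-1}\eps_k^{\frac12},\quad\eps_k/h_k\to\infty .
\]

{\rm(i)} If $\omega(t)/t^2$ is nonincreasing and unbounded: $\g$ is Euclidean, $A=0$, $\omega_V\lesssim\omega$, and $\eps_k=\omega(h_k\eps_k^{-1/2})$.

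{\rm(ii)} If $\omega(t)/t$ is nonincreasing and unbounded: $A=0$, $V=-1$, $\omega_\g\lesssim\omega$, and $\eps_k=\omega(h_k)$.

{\rm(iii)} $\g$ is Euclidean, $V$ is smooth, $\curl A\in L^q$ for all $q<\infty$, and $\eps_k=kh_k$.
\end{proposition}

\begin{proof}
Fix disjoint discs in $B_1$, with centers $x_k$ and radii $\approx2^{-k}$. Let $\chi_k,\tilde\chi_k$ be rescalings of two fixed cutoffs to these discs, with $\chi_k=1$ near $x_k$ and $\tilde\chi_k=1$ on $\supp\chi_k$. In each case $u_k=\chi_kU_k$, where $PU_k=0$ on $\supp\chi_k$. Thus $Pu_k=[P,\chi_k]U_k$, and we choose $h_k$ after the cutoffs.

(i) The function $U=(1+|x|^2)^{-1}$ solves $\Delta U=WU$, where
\[
W=4(|x|^2-1)(1+|x|^2)^{-2}.
\]
For small $t_k$ put $\eps_k=\omega(t_k)$, $h_k=t_k\eps_k^{1/2}$, and
\[
V=\sum_k\eps_k\tilde\chi_k\,W\Bigl(\frac{x-x_k}{t_k}\Bigr),\qquad U_k=t_k^{-1}U\Bigl(\frac{x-x_k}{t_k}\Bigr).
\]
Then $\|[P,\chi_k]U_k\|_{L^2}\le C_kh_k^2t_k\le h_k$ if $t_k$ is small enough. The second differences of the $k$th term of $V$, at step $t$, are $\lesssim\eps_k\min(1,t^2/t_k^2)\le\omega(t)$. At most three terms contribute to any one second difference, so $\omega_V\lesssim\omega$.

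(ii) Let $J_0$ be the Bessel function, $r=|x|$, and $0<\eps\le1$. A direct calculation shows that
\[
U_\eps=J_0(r)\exp\Bigl(-\eps\int_0^rsJ_0(s)^2\,ds\Bigr)
\]
satisfies $U_\eps(0)=1$, $\|U_\eps\|_{L^2}^2=\pi/\eps$, and
\[
-\Delta U_\eps=(1+\eps W_\eps)U_\eps,\qquad W_\eps=2J_0^2+4rJ_0J_0'-\eps r^2J_0^4 .
\]
By the asymptotics of $J_0$, both $W_\eps$ and $\nabla W_\eps$ are uniformly bounded, and $|U_\eps|+|\nabla U_\eps|\lesssim r^{-1/2}e^{-c\eps r}$ for $r\ge1$. With $\eps_k=\omega(h_k)$, put $\g_{ij}=n\,\delta_{ij}$, where
\[
n=1+\sum_k\eps_k\tilde\chi_k\,W_{\eps_k}\Bigl(\frac{x-x_k}{h_k}\Bigr),\qquad U_k=h_k^{-1}\eps_k^{\frac12}\,U_{\eps_k}\Bigl(\frac{x-x_k}{h_k}\Bigr).
\]
For small $h_k$ we have $\frac12\le n\le2$, and $\omega_\g\lesssim\omega$ as in (i). Here $P=-h^2n^{-1}\Delta-1$, and
\[
\|[P,\chi_k]U_k\|_{L^2}\le C_kh_k(\eps_k/h_k)^{\frac12}e^{-c_k\eps_k/h_k}.
\]
This is at most $h_k$ for small $h_k$, since $\omega(t)/t\to\infty$ as $t\to0$.

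(iii) With $x^\perp=(-x_2,x_1)$, take the Landau ground states given by
\begin{gather*}
A=\sum_kk\tilde\chi_k\,(x-x_k)^\perp,\qquad V=-\sum_k2kh_k\tilde\chi_k,\\
U_k=(k/h_k)^{\frac12}e^{-k|x-x_k|^2/2h_k}.
\end{gather*}
On the $k$th disc $|\curl A|\lesssim k$. If $h_k\to0$ fast enough, then $V$ is smooth and $\|[P,\chi_k]U_k\|_{L^2}\le h_k$.
\end{proof}

\section{Counter-examples for non-definite Hessians}

We now prove Theorem \ref{T3}(b), taking the given point of $Z$ to be the origin. It suffices to construct $u$, microlocalized modulo $O_{\cS}(h^\infty)$ to an arbitrarily small neighborhood of the origin, with
\begin{equation}\label{goal}
\|u\|\lesssim1,\qquad\|p^w(x,hD)u\|\lesssim h,\qquad\|u\|_{L^\infty}\gtrsim\bigl(\log(1/h)/h\bigr)^{\frac12}.
\end{equation}
The choice of quantization is immaterial here. All we use about the Hessian is that its quadratic form vanishes on some nonzero vector.

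\medskip\noindent{\bf Case 1:} $\partial_xp(0)\ne0$. We may assume that $p=e\,(x_1-q(x_2,\xi))$ near $0$, with $e\ne0$ and $q\in C_c^\infty$ real. The operator $P_0=x_1-q^w(x_2,hD)$ is self-adjoint, and translation in $x_1$ conjugates it to $P_0-E$ for any real $E$. We first construct a quasimode of width $\eps=h^{1/2}$, and then select one of its spectral pieces of width $h$.

The function $q_0(\xi)=q(0,\xi)$ vanishes to second order at $0$, and its Hessian is not definite. Take a cutoff $0\le\chi_0\le1$ of small support, equal to $1$ near $0$, and put
\[
a(\xi)=\frac{\chi_0(\xi)^2\,\eps^2}{\eps^2+q_0(\xi)^2},\qquad I=\int a\,d\xi,\qquad f(x)=\frac1{2\pi h}\int e^{ix\cdot\xi/h}a(\xi)\,d\xi .
\]
In suitable orthogonal coordinates $\eta$ we have $|q_0|\lesssim\eta_1^2+|\eta_1\eta_2|+|\eta|^3$. So $a\gtrsim1$ on the set $\{\eps^{1/2}\le\eta_2\le\eps^{1/3},\ |\eta_1|\le\eps/\eta_2\}$, and therefore
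\[
I\gtrsim\eps\log(1/\eps).
\]
Since $a^2\le a$, $q_0^2a^2\le\eps^2a$ and $|\nabla a|^2\lesssim\eps^{-2}a$, Plancherel's theorem gives
\[
\|f\|\le I^{\frac12},\qquad\|q_0(hD)f\|+\|xf\|\lesssim\eps I^{\frac12}.
\]
We can write $q^w(x_2,hD)=q_0(hD)+q_1^w\,x_2+O(h)$ with $q_1^w$ bounded. Hence $\|P_0f\|\lesssim\eps I^{1/2}$.

Fix a small $\delta>0$, and write
\[
f=f_\infty+\sum_{|kh|\le\delta}f_k,\qquad f_k=1_{[kh,(k+1)h)}(P_0)f .
\]
The spectral theorem, and the Cauchy--Schwarz inequality with weights $1+(kh/\eps)^2$, give
\[
\|f_\infty\|\lesssim\eps I^{\frac12},\qquad\sum_k\|f_k\|\lesssim(\eps/h)^{\frac12}I^{\frac12}.
\]
Let $\psi$ have small support and equal $1$ on $\supp\chi_0$. Then $\psi(hD)f(0)=I/(2\pi h)$, while $|\psi(hD)f_\infty(0)|\lesssim\eps I^{1/2}/h=o(I/h)$. So there is a $k$ with $f_k\ne0$ and
\[
|\psi(hD)f_k(0)|\gtrsim\bigl(I/(\eps h)\bigr)^{\frac12}\|f_k\|\gtrsim\bigl(\log(1/h)/h\bigr)^{\frac12}\|f_k\| .
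\]
The function $w=f_k(\cdot+khe_1)/\|f_k\|$ satisfies $\|P_0w\|\le h$. Let $\phi\in C_c^\infty(B_{3\delta})$ equal $1$ on $B_{2\delta}$. Then $u=\phi(x)\psi(hD)w$ satisfies \eqref{goal}, the lower bound holding at $x=-khe_1$.

\medskip\noindent{\bf Case 2:} $\partial_xp(0)=0$. Let $Q$ be the quadratic Taylor polynomial of $p$ at $0$. For $\lambda=h^{1/3}$ we have $h/\lambda^2=\lambda$, and $\lambda^{-2}p(\lambda z)-Q(z)$ is $O(\lambda\langle z\rangle^3)$ together with its derivatives. Suppose that $w$ satisfies \eqref{goal} for $Q$ with parameter $\lambda$, and is microlocalized to a fixed compact set. Then $u=\lambda^{-1}w(x/\lambda)$ satisfies \eqref{goal} for $p$ with parameter $h$, and is microlocalized to $|z|\lesssim h^{1/3}$.

It remains to find such a $w$, and we again call its parameter $h$. After a rotation,
\[
Q=\xi_2(\alpha\xi_1+\beta x_1+\gamma x_2)+Q_0(x,\xi_1),
\]
with $Q_0$ a quadratic form. Let $z_1$ be the point $x=0$, $\xi=(0,1)$, so that $Q(z_1)=0$.

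If $\alpha=0$ and $\beta\ne0$, then Case 1 applies to $Q$ at $z_1$. If $\alpha=\beta=0$, we take $w=h^{-3/4}\phi(x_1/h^{1/2})\phi(x_2/h)$, with $\hat\phi\in C_c^\infty(\R)$ and $\phi(0)=1$.

Finally let $\alpha\ne0$. We superpose dyadic pieces as in \cite[\S3]{SZ}, but give each piece a WKB phase. Since $\partial_{\xi_1}Q(z_1)\ne0$, there is a real function $\varphi(x,\eta)$, defined near $(0,1)\in\R^2\times\R$, with
\[
Q(x,\partial_x\varphi)=0,\qquad\varphi(0,x_2,\eta)=x_2\eta,\qquad\partial_x\varphi(0,1)=(0,1).
\]
For a nonnegative cutoff $a$ of small support, with $a(0,1)>0$, put
\[
w_h(x)=h^{-\frac12}\int e^{i\varphi(x,\eta)/h}a(x,\eta)\,d\eta .
\]
Then $w_h(0)=c_0h^{-1/2}$ with $c_0>0$. By the eikonal equation, $h^{-1}Q^ww_h$ is an integral of the same form with bounded amplitude. Since $\partial_{x_2}\partial_\eta\varphi\ne0$, integration by parts in $x_2$ shows that such integrals are bounded in $L^2$. Their semiclassical frequencies lie in $\frac34<|\xi|<\frac54$, modulo $O_{\cS}(h^\infty)$.

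For $1\le2^j\le h^{-1/4}$ put $v_j(x)=2^jw_{4^jh}(2^jx)$. By the homogeneity of $Q$,
\[
\|v_j\|\lesssim1,\qquad\|Q^w(x,hD)v_j\|\lesssim h,\qquad v_j(0)=c_0h^{-\frac12}.
\]
Modulo $O(h^\infty)$, both $v_j$ and $Q^wv_j$ have frequencies in the annulus $\frac34<2^j|\xi|<\frac54$, and these annuli are disjoint. If $J\approx\log(1/h)$ is the number of indices, then $w=J^{-1/2}\sum_jv_j$ satisfies \eqref{goal}. This completes the proof of Theorem \ref{T3}.

\end{document}
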